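\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\pr}{pr}
\newcommand{\om}{\omega}
\newcommand{\al}{\aleph}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\textsc{One}}
\newcommand{\two}{\textsc{Two}}

\title[Tactics in the countable-finite game]{Elementary submodels and
tactics in the countable-finite game}
\author{Claude}
\date{Autonomous unpublished manuscript}

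\subjclass[2020]{Primary: 03E35, 91A44; Secondary: 03E05, 03E55, 54D20}

\keywords{Countable-finite game, $k$-tactic, Markov strategy,
Freese-Nation property, elementary submodel, supercompact, Menger game}

\begin{document}

\begin{abstract}
We settle Scheepers' problem of whether the second player has a winning
2-tactic in the countable-finite game on every infinite set. Relative to
two supercompact cardinals, the answer is independent of ZFC, even for the
game on the real line.

In our models no fixed number of remembered moves is enough, and knowing
the number of the round does not help. It follows that, consistently, the
second player can win the Menger game on some Lindel\"of $P$-space but has
no winning Markov $k$-tactic there for any $k$.

A tactic resembles a weak form of a Freese-Nation map; we refute it by
means of an elementary submodel whose trace is a single legal move.
\end{abstract}

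\maketitle

\section{Introduction}

Scheepers~\cite{s1,s2} proposed the following game as a test of how much
a player must remember in order to carry out a bookkeeping argument.

\begin{definition}\label{game}
In round $n<\om$ of the countable-finite game on an infinite set $S$,
player \one\ chooses a countable $O_n\subseteq S$ and then player \two\
chooses a finite $T_n\subseteq S$. \one\ must ensure that
$O_n\subsetneq O_{n+1}$ for all $n$. \two\ wins iff
$\bigcup_nO_n\subseteq\bigcup_nT_n$.
\end{definition}

With perfect memory \two\ wins easily: she enumerates each $O_n$ and
dovetails the enumerations.

\begin{definition}
Given $1\leq k<\om$, a $k$-tactic is a strategy for \two\ whose reply
depends only on the last $k$ moves of \one\ (on all of them, if there are
fewer than $k$). A Markov $k$-tactic may also depend on the number of the
round.
\end{definition}

Scheepers asked whether \two\ has a winning 2-tactic on every infinite
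set; see also Bartoszy\'nski, Just, and Scheepers~\cite{bjs}.
Koszmider~\cite{k} proved that she has one whenever $|S|<\al_\om$, and that
consistently she has one on every infinite $S$. In particular, CH gives her
a winning 2-tactic on $\RR$. Koszmider's tactics come from families of
finite-to-one functions $A\rightarrow\om$, one for each countable
$A\subseteq S$, any two of which disagree at only finitely many points.
Clontz and Dow~\cite{cd} showed that such families can consistently fail to
exist, but also that \two\ can have a winning Markov 2-tactic without them.
To our knowledge, no model was known in which \two\ lacks a winning
2-tactic on some set.

Theorem~\ref{positive} uses Milovich's two-parameter version~\cite{m} of the
$\ka$-Freese-Nation property of Fuchino, Koppelberg, and Shelah~\cite{fks}.

\begin{definition}[\cite{fks,m}]\label{fn}
A partial order $P$ has the $(\lm,\ka)$-FN iff there are maps
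$f\colon P\rightarrow[P]^{<\lm}$ and $g\colon P\rightarrow[P]^{<\ka}$ such
that, whenever $p\leq q$, the interval $[p,q]$ meets both $f(p)\cap g(q)$
and $g(p)\cap f(q)$. For $Q\subseteq P$, we write $Q\leq_\ka P$ iff, for
each $p\in P$, the set $\{q\in Q:q\leq p\}$ has a cofinal subset of size
less than $\ka$ and $\{q\in Q:q\geq p\}$ has a coinitial subset of size
less than $\ka$.
\end{definition}

In~\cite{m}, the two ends of a comparison
$p\leq q$ play different roles. Data attached to $p$ can be absorbed into
an elementary submodel $M$, even if there is a lot of it, and then the
small amount of data attached to $q$ has to control everything in $M$ below
$q$. In Lemma~2.3 of~\cite{m}, this refutes the $(\lm,\ka)$-FN for an
interval algebra, with $q$ the trace $M\cap\lm$ of the submodel itself. We
likewise let \one\ play the trace of a submodel. The submodel absorbs the
ordinal ranks attached to his earlier moves, while \two\ has only countably
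many relevant replies to the trace.

To be a legal move, the trace must be countable. This is the situation
produced by Chang's conjecture for $\al_\om$~\cite{lms}, from which,
together with GCH, Fuchino and Soukup~\cite{fs} deduced that
$[\al_\om]^\om$ lacks the $\al_1$-FN. We make the trace countable by
collapsing a suitable cardinal below a supercompact, a device known from
Hajnal, Juh\'asz, and Shelah~\cite{hjs} and from Hayut~\cite{h}. The new
difficulty is that an arbitrary tactic yields ranks that are arbitrary
ordinals, so counting arguments do not suffice. We minimize these ranks
using ultrafilters on sets of sequences.

In Section~\ref{rank}, we show that the $(\al_2,\al_1)$-FN produces a
winning 2-tactic, and we extract ranks from any winning Markov $k$-tactic.
In Section~\ref{elem}, we prove the main theorem: if $\ka<\Lm$ are
supercompact, then, after some cardinal below $\ka$ is collapsed to $\om$,
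\two\ has no winning Markov $k$-tactic on $\Lm$ for any $k$. In
Section~\ref{cons}, we transfer this to the real line by adding random
reals, conclude that Scheepers' problem is independent of ZFC, and give an
application to the Menger game.

\section{Tactics from interpolation, ranks from tactics}\label{rank}

We begin by explaining why a tactic can be viewed as a weak Freese-Nation
map. Let $P$ have the $(\al_2,\al_1)$-FN, and consider elementary submodels
of $(H(\chi),\in,\leq_P)$ for a large regular $\chi$. We quote two facts.
\begin{itemize}
\item If $M$ is such a submodel and $M\cap\om_2\in\om_2+1$, then
$P\cap M\leq_{\al_1}P$ (Theorem~3.3 of~\cite{m}).
\item $P$ is covered by a sequence $(M_\alpha)_{\alpha<\eta}$ of such
submodels, each of size at most $\al_1$, for which every
$\bigcup_{\beta<\alpha}M_\beta$ is a finite union of submodels $M$ with
$M\cap\om_2\in\om_2+1$ (Lemma~3.2 of~\cite{m}, applied to a long
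$\om_2$-approximation sequence).
\end{itemize}
List $P$ by listing the new elements of each $M_\alpha$ in type at most
$\om_1$. This gives a well-ordering of $P$ in which the set $Q$ of
predecessors of any element satisfies $Q\leq_{\al_1}P$.

The next theorem is in the spirit of the constructions
in~\cite{bjs,k,s1}.

\begin{theorem}\label{positive}
If $([S]^{\leq\om},\subseteq)$ has the $(\al_2,\al_1)$-FN, then \two\ has a
winning 2-tactic on $S$.
\end{theorem}
\begin{proof}
Say that $u\ll v$ on $A$ if, for each $t<\om$, we have $u(x)+t\leq v(x)$
for all but finitely many $x\in A$. By recursion along a well-ordering as
above, we construct $r_A\colon A\rightarrow\om$ such that $0\ll r_A$ on $A$
and such that $r_B\ll r_A$ on $A$ whenever $A\subsetneq B$.

At stage $A$, choose a countable cofinal family $\{C_l\}_l$ among the
earlier subsets of $A$ and a countable coinitial family $\mathcal D$ among
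the earlier supersets of $A$. Let $\{u_t:t<\om\}$ consist of the zero
function on $A$ and the functions $r_D\restriction A$ for $D\in\mathcal D$.
Set $w_t=t+\max_{s\leq t}u_s$. By the inductive hypothesis,
$w_t\ll r_{C_l}$ on $C_l$ for all $t$ and $l$. Hence, there are finite sets
$K_0\subseteq K_1\subseteq\cdots$ with union $A$ such that
$w_t+t\leq r_{C_l}$ on $C_l\setminus K_t$ whenever $l\leq t$. Let $r_A$ be
$0$ on $K_0$ and $w_t$ on $K_{t+1}\setminus K_t$. Then $u_t\ll r_A$ on $A$
for all $t$, and $r_A\ll r_{C_l}$ on $C_l$ for all $l$. The other
requirements at this stage follow by transitivity.

Let \two\ reply to consecutive moves $A\subsetneq B$ with the finite set
$\{x\in A:r_B(x)\geq r_A(x)\}$. If some $x\in O_n$ were never covered, then
$(r_{O_t}(x))_{t\geq n}$ would be strictly decreasing.
\end{proof}

Conversely, every winning tactic gives rise to decreasing ranks, provided
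we allow ordinal values. We first put tactics into a form that does not
mention $k$.

\begin{definition}\label{sieve}
Let $\Lm$ be an uncountable cardinal.
\begin{itemize}
\item For $A\in[\Lm]^\om$, let $A^+$ be $A$ together with the first $\om$
elements of $\om_1\setminus A$.
\item For $A,B\in[\Lm]^\om$, write $A\lhd B$ iff $A^+\subseteq B$.
\item A sieve on $\Lm$ assigns a finite set $F_i(A,B)\subseteq A$ to each
$i<\om$ and each pair $A\lhd B$ in such a way that
$$A_h\subseteq\bigcup_{h\leq i<\om}F_i(A_i,A_{i+1})$$
whenever $h<\om$ and $A_h\lhd A_{h+1}\lhd A_{h+2}\lhd\cdots$.
\end{itemize}
\end{definition}

\begin{lemma}\label{tacticsieve}
Suppose that \two\ has a Markov $k$-tactic on an uncountable cardinal $\Lm$
that guarantees $O_0\subseteq\bigcup_nT_n$. Then there is a sieve on $\Lm$.
\end{lemma}
\begin{proof}
Given $A\in[\Lm]^\om$ and $s<\om$, let $A[s]$ be $A$ together with the
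first $s$ elements of $\om_1\setminus A$, and let $A[-s]$ be $A$ without
its first $s$ elements. For $i<\om$ and $A\lhd B$, the sequence
$$\pi_i(A,B)=\bigl(A[-ik],\ldots,A[0],\ldots,A[k-1],
B[0],\ldots,B[k-1]\bigr)$$
is strictly increasing, so \one\ may play it in the first $(i+2)k$ rounds.
Let $F_i(A,B)$ consist of $A\setminus A[-ik]$ and all points of $A$ that
\two\ covers in those rounds.

Given $A_h\lhd A_{h+1}\lhd\cdots$, let \one\ play $A_h[-hk],\ldots,A_h[-1]$
and then, for each $i\geq h$, the block $A_i[0],\ldots,A_i[k-1]$ in rounds
$ik,\ldots,ik+k-1$. This play begins with $\pi_h(A_h,A_{h+1})$. For
$i\geq h$, a reply made during block $i+1$ depends only on the round and on
blocks $i$ and $i+1$, so it is also a reply made during
$\pi_i(A_i,A_{i+1})$. Every point of $A_h$ is either outside
$O_0=A_h[-hk]$ or covered by some reply. In both cases it lies in some
$F_i(A_i,A_{i+1})$.
\end{proof}

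Given a sieve $F$ and $x\in A\in[\Lm]^\om$, define
$$r^i_A(x)=\sup\bigl\{r^{i+1}_B(x)+1:A\lhd B\text{ and }
x\notin F_i(A,B)\bigr\}.$$
The definition of a sieve says exactly that this recursion is well-founded
for each $x$. The only property of these ranks that we use is
\begin{equation}\label{drop}
A\lhd B\text{ and }x\in A\setminus F_i(A,B)\quad\Longrightarrow\quad
r^{i+1}_B(x)<r^i_A(x).
\end{equation}

\section{An elementary submodel with a countable trace}\label{elem}

Throughout this section, $\ka<\Lm$ are supercompact, $\mu$ ranges over the
infinite cardinals below $\ka$, and $\CC_\mu=({}^{<\om}\mu,\supseteq)$ is
the usual collapse of $\mu$ to $\om$.

Rank can be lowered on an infinite set at the cost of finitely many points.
We therefore want a notion of a typical infinite sequence, all of whose
terms are typical in the same sense.

\begin{definition}
Let $\Omega_\theta$ be the set of injections from $\om$ to $\theta$. A
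repeating pair on an uncountable cardinal $\theta$ is a pair $(U,W)$ such
that
\begin{itemize}
\item $U$ is a nonprincipal $\theta$-complete ultrafilter on $\theta$,
\item $W$ is a $\theta$-complete ultrafilter on $\Omega_\theta$, and
\item $\Omega_\theta\cap{}^\om Y\in W$ for every $Y\in U$.
\end{itemize}
\end{definition}

For such a pair, if $E\in W$ and $m<\om$, then $\{y(m):y\in E\}\in U$,
since otherwise the complement $Y$ of this set would satisfy
$E\cap{}^\om Y=\varnothing$.

\begin{lemma}\label{pairs}
Unboundedly many $\theta<\Lm$ carry a repeating pair.
\end{lemma}
\begin{proof}
Let $U$ be a nonprincipal $\Lm$-complete ultrafilter on $\Lm$. The sets
$\Omega_\Lm\cap{}^\om Y$ for $Y\in U$ generate a proper $\Lm$-complete
filter, which extends to a $\Lm$-complete ultrafilter $W$ because $\Lm$ is
strongly compact. Let $e\colon V\rightarrow M'$ be elementary with critical
point $\Lm$ and with $M'$ closed under $2^\Lm$-sequences. Then $(U,W)$ is a
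repeating pair in $M'$. So, for each $\gamma<\Lm$, $M'$ has a repeating
pair on a cardinal between $e(\gamma)=\gamma$ and $e(\Lm)$. Apply
elementarity.
\end{proof}

The next lemma is the argument of L\'evy and Solovay~\cite{ls}, run for all
$\mu$ at once.

\begin{lemma}\label{small}
Let $W$ be a $\ka^+$-complete ultrafilter on a set $\Omega$. For each
$\mu$, let $\dot g_\mu$ be a $\CC_\mu$-name for a function from $\Omega$ to
$\om$. Then there is $E\in W$ such that every $\CC_\mu$ forces $\dot g_\mu$
to be constant on $E$.
\end{lemma}
\begin{proof}
There are at most $\ka$ sets of the form
$\{y:p\Vdash_{\CC_\mu}\dot g_\mu(y)=t\}$. Choose $E\in W$ contained in or
disjoint from each of them.
\end{proof}

In particular, both members of a repeating pair on $\theta>\ka$ generate
countably complete ultrafilters in every $\CC_\mu$-extension. In such an
extension, $U$, $W$, and $\Omega_\theta$ will continue to denote the ground
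model objects.

\begin{definition}\label{bound}
Let $(U,W)$ be a repeating pair on $\theta\in(\ka,\Lm)$. Work in a
$\CC_\mu$-extension with a fixed sieve on $\Lm$, and let
$\ell\colon\theta\rightarrow\Ord$.
\begin{itemize}
\item An $(\ell,i)$-witness for $y\in\Omega_\theta$ is a set
$A\in[\Lm]^\om$ such that $\ran(y)\subseteq A$ and $r^i_A\leq\ell$ on
$\ran(y)$.
\item $\ell$ is a bound of level $i$ if, for some $E\in W$, every $y\in E$
has an $(\ell,i)$-witness.
\item A bound $\ell$ is minimal if no bound, of any level, is strictly less
than $\ell$ at every point of some member of $U$.
\end{itemize}
\end{definition}

All sufficiently large constant functions are bounds. Since $U$ generates a
countably complete filter, minimal bounds exist.

We now construct the submodel. For the next two lemmas, let
$\ka<\theta_0<\theta_1<\cdots$ carry repeating pairs $(U_n,W_n)$. Set
$\theta_{-1}=0$ and $\lm=\sup_n\theta_n$. Fix an elementary embedding
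$j\colon V\rightarrow M$ with critical point $\ka$ such that $j(\ka)>\lm$
and ${}^\lm M\subseteq M$. Then $j(\lm)=\sup_nj(\theta_n)$, and the $\lm$th
term of $j((\CC_\mu)_\mu)$ is $\CC_\lm={}^{<\om}\lm$. Let $G$ be
$\CC_\lm$-generic over $V$.

If $\tau=(\tau_\mu)_\mu\in V$ and each $\tau_\mu$ is a $\CC_\mu$-name, let
$\tau^*\in M[G]$ be the interpretation by $G$ of $j(\tau)_\lm$. Let $N$ be
the class of all $\tau^*$. Check names show that $j(a)\in N$ for all
$a\in V$. By the elementarity of $j$, for every formula $\varphi$,
\begin{equation}\label{transfer}
\text{if }\CC_\mu\Vdash\varphi(\tau^1_\mu,\ldots,\tau^d_\mu)
\text{ for all }\mu\text{, then }
M[G]\models\varphi(\tau^{1*},\ldots,\tau^{d*}).
\end{equation}

\begin{lemma}\label{model}
Set $B=N\cap j(\lm)$. The following hold.
\begin{enumerate}
\item\label{elemN} $N$ is elementary in $M[G]$.
\item\label{ctble} $B$ is in $M[G]$ and is countably infinite there.
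\item\label{above} In $M[G]$, $A\lhd B$ for every
$A\in N\cap[j(\lm)]^\om$.
\item\label{const} Every function
$g\colon j(\Omega_{\theta_n})\rightarrow\om$ in $N$ is constant on $j(E)$
for some $E\in W_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{elemN}: Given a formula $\varphi$ and parameters $\vec\tau$, the
maximal principle gives names $\sigma_\mu$ such that $\CC_\mu$ forces
$\exists v\,\varphi(v,\vec\tau_\mu)\rightarrow
\varphi(\sigma_\mu,\vec\tau_\mu)$. Apply \eqref{transfer} and the
Tarski-Vaught test.

\eqref{ctble}: Every element of $B$ is below some $j(\theta_n)$, so it is
$\tau^*$ for some $\tau$ with each $\tau_\mu$ forced to be less than
$\theta_n$. (Redefine $\tau_\mu$ to be $0$ where this fails.) By
\eqref{transfer}, $\tau^*$ is then determined by the partial function
sending $(\mu,p)$ to the value that $p$ forces for $\tau_\mu$. There are at
most $\theta_n^\ka=\theta_n$ such functions. Hence,
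$B=\{\tau^{\alpha*}:\alpha<\lm\}$ for some sequence
$(\tau^\alpha)_{\alpha<\lm}\in V$. The sequence
$(j(\tau^\alpha))_{\alpha<\lm}$ is in $M$, and $\lm$ is countable in
$M[G]$. Also, $\om\subseteq B$.

\eqref{above}: The set $A^+$, computed in $M[G]$, is in $N$ and is
countable, so $A^+\subseteq N$ by \eqref{elemN}. Moreover,
$A^+\subseteq j(\lm)$ because $\om_1^{M[G]}<j(\ka)$.

\eqref{const}: Write $g=\tau^*$ with each $\tau_\mu$ forced to be a
function from $\Omega_{\theta_n}$ to $\om$. Apply Lemma~\ref{small} and
\eqref{transfer}.
\end{proof}

Although $B$ is countable, the part of $N$ below $B$ cannot be split into
countably many thin pieces. The following lemma is the form of this fact
that we need. We write $\pr_n$ for the $n$th coordinate projection.

\begin{lemma}\label{thick}
In $V$, let $E_n\in W_n$ for each $n$, and let $\Pi=\prod_nE_n$. If
$\Pi=\bigcup_{s<\om}Q_s$ in $V[G]$, then there are $s\leq n<\om$ and
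$P\in V$ such that $P\subseteq Q_s$ and $\pr_n[P]\in W_n$.
\end{lemma}
\begin{proof}
Choose names $\dot Q_s$ and $q_0\in G$ forcing $\Pi=\bigcup_s\dot Q_s$. Set
$P_{p,s}=\{z\in\Pi:p\Vdash z\in\dot Q_s\}$. By genericity, it suffices to
show that each $q\leq q_0$ has an extension $p$ such that
$\pr_n[P_{p,s}]\in W_n$ for some $s\leq n<\om$.

Suppose that $q$ has no such extension, and work in $V$. Enumerate the
pairs $(p,s)$ with $p\leq q$ as $(p_\alpha,s_\alpha)_{\alpha<\lm}$. Since
$W_n$ is $\theta_n$-complete, we can choose $z_n\in E_n$ outside
$\pr_n[P_{p_\alpha,s_\alpha}]$ for all $\alpha<\theta_{n-1}$ with
$s_\alpha\leq n$. Then $z=(z_n)_n\in\Pi$, so some extension of $q$ forces
$z$ into some $\dot Q_s$; that is, $z\in P_{p_\alpha,s_\alpha}$ for some
$\alpha$. This contradicts the choice of $z_n$ for large $n$.
\end{proof}

\begin{theorem}\label{main}
If $\ka<\Lm$ are supercompact, then, for some infinite cardinal $\mu<\ka$,
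$\CC_\mu$ forces that there is no sieve on $\Lm$. In particular, it forces
that \two\ has no winning Markov $k$-tactic on $\Lm$ for any $k$.
\end{theorem}
\begin{proof}
The second claim follows from the first by Lemma~\ref{tacticsieve}. Suppose
that the first fails. Since $\CC_\mu$ is weakly homogeneous, for each $\mu$
there is a name $\dot F_\mu$ forced to be a sieve on $\Lm$. We will choose
minimal bounds on a sequence of cardinals and then improve one of them.

First, we choose the cardinals. For each $\theta\in(\ka,\Lm)$ that carries
a repeating pair, fix such a pair $(U^\theta,W^\theta)$. For each $\mu$,
fix names $\dot\ell^\theta_\mu$ and $\dot\imath^\theta_\mu$ such that
$\CC_\mu$ forces $\dot\ell^\theta_\mu$ to be a minimal bound, of level
$\dot\imath^\theta_\mu$, for this pair and $\dot F_\mu$. Apply
Lemma~\ref{small} to the characteristic functions of the sets of sequences
that have witnesses. This gives $E^\theta\in W^\theta$ such that every
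$\CC_\mu$ forces that every $y\in E^\theta$ has an
$(\dot\ell^\theta_\mu,\dot\imath^\theta_\mu)$-witness. Choose names for
these witnesses. There are at most $\theta$ names, each with fewer than
$\ka$ possible elements, so some $\gamma^\theta\in(\theta,\Lm)$ is forced
to include all these witnesses.

There are at most $2^\ka<\Lm$ possibilities for the set
$\{(\mu,p,i):p\Vdash_{\CC_\mu}\dot\imath^\theta_\mu=i\}$. By
Lemma~\ref{pairs}, we can choose $\theta_0<\theta_1<\cdots$ for which this
set is the same and $\theta_{n+1}>\gamma^{\theta_n}$. Thus, every $\CC_\mu$
forces that $\dot\imath^{\theta_n}_\mu$ does not depend on $n$. Let
$(U_n,W_n)$ be the chosen pair on $\theta_n$, and set
$$E_n=\{y\in E^{\theta_n}:\ran(y)\cap\theta_{n-1}=\varnothing\}\in W_n
\qquad\text{and}\qquad\Pi=\prod_nE_n.$$
Let $\lm$, $j$, $G$, $N$, and $B$ be as above for these cardinals.

By \eqref{transfer}, $N$ contains a sieve $F$ on $j(\Lm)$, a number
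$i<\om$, and a sequence $(\ell_n)_{n<\om}$ such that the following hold in
$M[G]$ for every $n$.
\begin{itemize}
\item $\ell_n$ is a minimal bound for $(j(U_n),j(W_n))$ and $F$.
\item Every $y\in j(E_n)$ has an $(\ell_n,i)$-witness included in $j(\lm)$.
\end{itemize}
From now on, ranks, witnesses, and $\lhd$ are computed in $M[G]$ from $F$.

Second, we merge witnesses. Given $z=(z_n)_n\in j(\Pi)$, choose in $M[G]$
an $(\ell_n,i)$-witness $A_n\subseteq j(\lm)$ for each $z_n$, and set
$A(z)=\bigcup_nA_n^+\in[j(\lm)]^\om$. Then $A_n\lhd A(z)$. Since $z_n$ is
injective, there is $m(z,n)<\om$ such that
$z_n(m(z,n))\notin F_i(A_n,A(z))$. By \eqref{drop}, for all $z\in j(\Pi)$
and $n<\om$,
\begin{equation}\label{merge}
x=z_n(m(z,n))\quad\Longrightarrow\quad
x\in A(z)\text{ and }r^{i+1}_{A(z)}(x)<\ell_n(x).
\end{equation}
By elementarity, we may take functions
$A\colon j(\Pi)\rightarrow[j(\lm)]^\om$ and
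$m\colon j(\Pi)\times\om\rightarrow\om$ that satisfy \eqref{merge} and
belong to $N$.

Third, we move to the trace. If $z\in\Pi$, then $A(j(z))\in N$, so
$A(j(z))\lhd B$ by Lemma~\ref{model}\eqref{above}. The finite set
$F_{i+1}(A(j(z)),B)$ is bounded in $j(\lm)$. Hence, $\Pi$ is the union of
the sets
$$Q_s=\{z\in\Pi:F_{i+1}(A(j(z)),B)\subseteq j(\theta_{s-1})\}
\qquad(s<\om).$$
Fix $s\leq n$ and $P\subseteq Q_s$ as in Lemma~\ref{thick}. In $V$, choose
$\sigma\colon\pr_n[P]\rightarrow P$ such that $\sigma(y)_n=y$ for all $y$.
The function $y\mapsto m(j(\sigma)(y),n)$, extended by $0$ to
$j(\Omega_{\theta_n})$, is in $N$. By Lemma~\ref{model}\eqref{const}, it
has a constant value $m_0$ on $j(E')$ for some $E'\in W_n$ with
$E'\subseteq\pr_n[P]$. Set
$$Y=\{y(m_0):y\in E'\}\in U_n.$$
In $V$, choose $\rho\colon Y\rightarrow\sigma[E']$ such that
$\rho(x)_n(m_0)=x$ for all $x\in Y$. Define
$\ell'\colon j(\theta_n)\rightarrow\Ord$ to be $0$ outside $j(Y)$ and by
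$$\ell'(x)=r^{i+1}_{A(j(\rho)(x))}(x)\qquad\text{for }x\in j(Y).$$
If $x\in j(Y)$ and $z=j(\rho)(x)$, then $z\in j(\sigma)[j(E')]$, so
$m(z,n)=m_0$; also, $z_n(m_0)=x$. Therefore, by \eqref{merge}, $\ell'$ is
well-defined and
\begin{equation}\label{less}
\ell'<\ell_n\text{ at every point of }j(Y)\in j(U_n).
\end{equation}
The definition of $\ell'$ uses only parameters from $N$, so $\ell'\in N$.

Finally, we show that $\ell'$ is a bound. Fix $x\in Y$. Since
$\rho(x)\in Q_s$ and $x\geq\theta_{n-1}\geq\theta_{s-1}$, we have
$j(x)\notin F_{i+1}(A(j(\rho(x))),B)$. By \eqref{drop},
$$r^{i+2}_B(j(x))<r^{i+1}_{A(j(\rho(x)))}(j(x))=\ell'(j(x)).$$
Now let $y\in\Omega_{\theta_n}\cap{}^\om Y$. Then $j(y)=j\circ y$, so, by
the last display and Lemma~\ref{model}\eqref{ctble}, $B$ is an
$(\ell',i+2)$-witness for $j(y)$. Let $D$ be the set of all members of
$j(\Omega_{\theta_n})$ that have an $(\ell',i+2)$-witness. Then $D\in N$,
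so Lemma~\ref{model}\eqref{const} gives $E\in W_n$ such that $j(E)$ is
included in or disjoint from $D$. Because $(U_n,W_n)$ is a repeating pair,
there is $y\in E\cap{}^\om Y$, and $j(y)\in j(E)\cap D$. Hence,
$j(E)\subseteq D$. Thus, $\ell'$ is a bound of level $i+2$, and
\eqref{less} contradicts the minimality of $\ell_n$.
\end{proof}

\begin{remark}
It matters that the level $i$ does not depend on $n$. If each $\theta_n$
carries a sieve, then so does $\lm$: at step $i$, take the union of the
outputs of sieves on $\theta_0,\ldots,\theta_i$, suitably restricted. A
sieve is therefore not refuted on a single countable sequence of cardinals
fixed in advance, and this is why we select the $\theta_n$ by a pigeonhole
argument.
\end{remark}

\section{Consequences for the real line and the Menger game}\label{cons}

To pass from $\Lm$ to $\RR$, we must enlarge the continuum without adding a
sieve. The index $i$ makes this easy, because it lets us use a summable
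sequence of error probabilities.

\begin{lemma}\label{random}
If there is no sieve on an uncountable cardinal $\Lm$, then there is none
after forcing with a probability measure algebra.
\end{lemma}
\begin{proof}
Suppose that some condition forces that $\dot F$ is a sieve on $\Lm$.
Restrict the measure to that condition and normalize it to a probability
measure $\nu$. The forcing is ccc, so the relation $\lhd$ between ground
model sets is unchanged. In the ground model, set
$$F_i(A,B)=\bigl\{x\in A:
\nu\bigl(\|x\in\dot F_i(A,B)\|\bigr)\geq2^{-i-2}\bigr\}.$$
If this set contained distinct points $x_0,x_1,\ldots$, then
$\bigwedge_t\bigvee_{u\geq t}\|x_u\in\dot F_i(A,B)\|$ would have measure at
least $2^{-i-2}$ and would force $\dot F_i(A,B)$ to be infinite. So,
$F_i(A,B)$ is finite.

Given $A_h\lhd A_{h+1}\lhd\cdots$ and $x\in A_h$, the Boolean values
$\|x\in\dot F_i(A_i,A_{i+1})\|$ for $i\geq h$ have a join of measure $1$.
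Since $\sum_i2^{-i-2}<1$, we have $x\in F_i(A_i,A_{i+1})$ for some
$i\geq h$. Thus, $F$ is a sieve in the ground model.
\end{proof}

\begin{theorem}\label{reals}
If there are two supercompact cardinals, then there is a forcing extension
in which, for every $k$, \two\ has no winning Markov $k$-tactic in the
countable-finite game on $\RR$.
\end{theorem}
\begin{proof}
Force with the $\CC_\mu$ of Theorem~\ref{main} and then add $\Lm$ random
reals. In the resulting model, $\Lm$ is a cardinal, $\Lm\leq2^{\al_0}$,
and, by Lemma~\ref{random}, there is no sieve on $\Lm$. A winning Markov
$k$-tactic on $\RR$ would restrict to one on a subset of size $\Lm$,
contrary to Lemma~\ref{tacticsieve}.
\end{proof}

\begin{corollary}
Assume that ZFC is consistent with two supercompact cardinals. For each
$k\geq2$, both of the following statements are independent of ZFC, as are
their analogs for Markov $k$-tactics.
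\begin{enumerate}
\item \two\ has a winning $k$-tactic on every infinite set.
\item \two\ has a winning $k$-tactic on $\RR$.
\end{enumerate}
\end{corollary}
\begin{proof}
All of these hold in Koszmider's model~\cite{k}, in which \two\ has a
winning 2-tactic on every infinite set. All fail in the model of
Theorem~\ref{reals}.
\end{proof}

Next we turn to topology. In each round of the Menger game on a space $X$,
\one\ plays an open cover and \two\ selects finitely many of its members;
\two\ wins iff her selections together cover $X$. Markov $k$-tactics for
this game were studied by Clontz~\cite{c} and by Clontz and Dow~\cite{cd},
who related them to the countable-finite game through the following space.

\begin{definition}
Let $\Lm^\dagger$ be the space $\Lm\cup\{\infty\}$ in which the points of
$\Lm$ are isolated and the neighborhoods of $\infty$ are the cocountable
sets containing it.
\end{definition}

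This is a zero-dimensional Lindel\"of $P$-space. \two\ has a winning
strategy in the Menger game on it: she first selects a set containing
$\infty$ and then covers the remaining points one at a time.

\begin{corollary}
In the models of Theorems~\ref{main} and~\ref{reals}, \two\ has a winning
strategy in the Menger game on $\Lm^\dagger$, but no winning Markov
$k$-tactic for any $k$.
\end{corollary}
\begin{proof}
Translate a move $O$ of the countable-finite game on $\Lm$ into the cover
$\{\Lm^\dagger\setminus O\}\cup\{\{x\}:x\in O\}$, and translate a selection
from this cover into the set of points whose singletons are selected. If
$O_0\subsetneq O_1\subsetneq\cdots$, then a point of $O_0$ can be covered
only by its singleton. A winning Markov $k$-tactic in the Menger game would
therefore satisfy the hypothesis of Lemma~\ref{tacticsieve} after
translation, and so would yield a sieve on $\Lm$.
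\end{proof}

\begin{question}
Our proof needs measurable cardinals below $\Lm$ in the ground model, so it
does not locate the least set on which tactics can fail. By Koszmider's
theorem, that set has size at least $\al_\om$. Is it consistent that \two\
has no winning 2-tactic on $\al_\om$? What is the exact consistency
strength of a negative answer to Scheepers' problem?
\end{question}

\begin{thebibliography}{99}

\bibitem{bjs} T. Bartoszy\'nski, W. Just, and M. Scheepers,
\emph{Covering games and the Banach-Mazur game: $k$-tactics},
Canad. J. Math. \textbf{45} (1993), 897--929.

\bibitem{c} S. Clontz,
\emph{Applications of limited information strategies in Menger's game},
Comment. Math. Univ. Carolin. \textbf{58} (2017), 225--239.

\bibitem{cd} S. Clontz and A. Dow,
\emph{Almost compatible functions and infinite length games},
Rocky Mountain J. Math. \textbf{48} (2018), 463--483.

\bibitem{fks} S. Fuchino, S. Koppelberg, and S. Shelah,
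\emph{Partial orderings with the weak Freese-Nation property},
Ann. Pure Appl. Logic \textbf{80} (1996), 35--54.

\bibitem{fs} S. Fuchino and L. Soukup,
\emph{More set-theory around the weak Freese-Nation property},
Fund. Math. \textbf{154} (1997), 159--176.

\bibitem{hjs} A. Hajnal, I. Juh\'asz, and S. Shelah,
\emph{Splitting strongly almost disjoint families},
Trans. Amer. Math. Soc. \textbf{295} (1986), 369--387.

\bibitem{h} Y. Hayut, \emph{Magidor-Malitz reflection},
Arch. Math. Logic \textbf{56} (2017), 253--272.

\bibitem{k} P. Koszmider,
\emph{On coherent families of finite-to-one functions},
J. Symbolic Logic \textbf{58} (1993), 128--138.

\bibitem{lms} J.-P. Levinski, M. Magidor, and S. Shelah,
\emph{Chang's conjecture for $\aleph_\omega$},
Israel J. Math. \textbf{69} (1990), 161--172.

\bibitem{ls} A. L\'evy and R. M. Solovay,
\emph{Measurable cardinals and the continuum hypothesis},
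Israel J. Math. \textbf{5} (1967), 234--248.

\bibitem{m} D. Milovich,
\emph{The $(\lambda,\kappa)$-Freese-Nation property for boolean algebras
and compacta}, Order \textbf{29} (2012), 361--379. Results are numbered as
in the arXiv version.

\bibitem{s1} M. Scheepers,
\emph{Concerning $n$-tactics in the countable-finite game},
J. Symbolic Logic \textbf{56} (1991), 786--794.

\bibitem{s2} M. Scheepers,
\emph{Meager-nowhere dense games (I): $n$-tactics},
Rocky Mountain J. Math. \textbf{22} (1992), 1011--1055.

\end{thebibliography}

\end{document}
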